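# Large-data solutions of the chemotaxis–Navier–Stokes system without structural conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chemotaxis–Navier–Stokes system with cell diffusion $\Delta n^m$, an arbitrary bounded matrix-valued sensitivity and an arbitrary nonnegative consumption rate. In three dimensions we construct global weak solutions for every $m>1$, with initial density merely in $L^1$. In two dimensions we reach the endpoint $m=1$ and obtain global bounded classical solutions. Neither result needs small data or logistic damping.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain, not necessarily convex. We consider

$$
\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot\big(nS(x,n,c)\nabla c\big)+f(n),\\
c_t+u\cdot\nabla c&=\Delta c-nk(c),\\
u_t+u\cdot\nabla u+\nabla\pi&=\Delta u-n\nabla\phi,\qquad \nabla\cdot u=0,
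\end{aligned}\tag{1.1}
$$

with $(\nabla n^m-nS\nabla c)\cdot\nu=\partial_\nu c=0$ and $u=0$ on $\partial\Omega$. Let $H$ and $V$ be the usual solenoidal subspaces of $L^2$ and $H^1_0$. Throughout we assume:

* The initial data satisfy $0\le n_0\in L^1$, $0\le c_0\in H^1\cap L^\infty$ and $u_0\in H$. Put $c_*=\|c_0\|_\infty$.
* $\phi\in W^{1,\infty}(\Omega)$ and $k,f\in C^1([0,\infty))$, with $k\ge0$, $k(0)=0$, $f(0)\ge0$ and $f(s)\le C(1+s)$.
* $S:\overline\Omega\times[0,\infty)\times[0,c_*]\to\mathbb R^{d\times d}$ is continuous, and $|S(x,n,c)|\le S_0(1+n)^{-\alpha}$ for some $\alpha\ge0$. The main case is $\alpha=0$.

A *global weak solution* is a triple such that, for each $T<\infty$ and $Q=\Omega\times(0,T)$,

$$
\begin{gathered}
0\le n\in L^\infty(0,T;L^1)\cap L^{4/3}(Q),\qquad n^m\in L^1(0,T;W^{1,1}),\qquad nu,\ nS\nabla c,\ f(n)\in L^1(Q),\\
0\le c\in L^\infty(Q)\cap L^2(0,T;H^1),\qquad u\in L^\infty(0,T;H)\cap L^2(0,T;V),
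\end{gathered}
$$

and, for all $\zeta\in W^{1,\infty}$, $\theta\in H^1$ and $\xi\in V$,

$$
\begin{aligned}
\tfrac d{dt}(n,\zeta)&=(nu-\nabla n^m+nS\nabla c,\nabla\zeta)+(f(n),\zeta),\\
\tfrac d{dt}(c,\theta)&=(cu-\nabla c,\nabla\theta)-(nk(c),\theta),\\
\tfrac d{dt}(u,\xi)&=(u\otimes u-\nabla u,\nabla\xi)-(n\nabla\phi,\xi).
\end{aligned}
$$

These identities are understood in time-integrated form, with initial values $(n_0,c_0,u_0)$.

### Previous results

Vorotnikov [1] proved global weak solvability for $S=\chi(c)I$ with $\chi'\ge0$, provided $m>(d+1)/3$. For $1\le m\le(d+1)/3$ he needed quadratic damping in $f$.

*Three dimensions.* For scalar sensitivities satisfying
$$(k/\chi)'>0,\qquad (k/\chi)''\le0,\qquad(\chi k)'\ge0,$$
weak solutions exist for $m=1$ (Winkler [2]) and for $m>2/3$ (Zhang–Li and Mizukami [3]). For other scalar coefficients in $\mathbb R^3$, Chung–Kang [4] treat $m>7/6$, and smaller $m>1$ under strict monotonicity conditions. For bounded matrix-valued $S$, the best result we know is $m>10/9$, due to Zheng et al. [5], for $k(c)=c$, convex domains and regular data. Shi–Wang–Yang [6] recently proved global regularity for $m=1$, $S=I$, $k(c)=c$, without fluid or with a Stokes fluid, using the entropy structure of that case.

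*Two dimensions.* For $m=1$, Winkler [7] obtained classical solutions under structural conditions of the above type. For matrix-valued $S$, Ishida [8] obtained bounded weak solutions when $m>1$. For $m=1$ and general bounded $S$, classical solutions are known under smallness conditions [9], and in a fluid-free variant with an elliptic signal equation [10]. For large data, Winkler [11] and Heihoff [12] constructed generalized solutions and proved that they become smooth after a waiting time.

### New results

**Theorem 1.** *Let $d\in\{2,3\}$, $m>2/3$ and $\kappa:=m+\alpha-1>0$. Assume one of the following:*

* *(F1) $f(s)\ge-C(1+s^{4/3})$, for example $f\equiv0$;*
* *(F2) $f(s)\le C-\mu s^2$ with $\mu>0$, for example a Fisher term;*
* *(F3) $3m+4\alpha>10/3$.*

*Then (1.1) has a global weak solution. It satisfies $n\in L^q(Q)$ for all $T<\infty$ and*
$$1\le q<q_*:=\min\{\tfrac43+4\kappa,\ m+\tfrac23\}.$$

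**Theorem 2.** *Let $d=2$, $m=1$, $\alpha=0$ and $n_0\log n_0\in L^1$. Then (1.1) has a global weak solution with $n\in L^2(Q)$ and $c\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ for all $T<\infty$, and with the following properties.*

*(a) For $0<\tau<T<\infty$,*
$$\sup_{\tau<t<T}\big(\|n\|_\infty+\|\nabla c\|_4+\|\nabla u\|_2\big)<\infty.\tag{1.2}$$

*(b) One may take $T=\infty$ in (1.2) if $f\le0$, or if $f(s)\le C-\mu s$ with $\mu>0$.*

*(c) One may take $\tau=0$ if $n_0\in C(\overline\Omega)$, $c_0\in W^{1,\infty}$ and $u_0\in V$. In this case $n$ and $c$ attain their initial values uniformly.*

*(d) If $S$ and $\phi$ are $C^2$, the solution is classical on $\overline\Omega\times(0,\infty)$.*

Theorem 1 lowers the three-dimensional thresholds $4/3$ of [1] and $10/9$ of [5] to $1$, with no sign, monotonicity or scalar structure for $S$ and no monotonicity for $k$. It also covers linear diffusion with any saturation $\alpha>0$. Theorem 2 removes the damping from the planar case $m=1$ of [1]. To our knowledge, it is the first large-data classical existence theorem for (1.1) with a general bounded sensitivity, even without fluid.

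We do not settle the case $(d,m,\alpha)=(3,1,0)$ for general coefficients. Unlike [1], we do not treat $\Omega=\mathbb R^d$ or time-dependent potentials. The solution class of [1] also includes $n\in L^2(Q)$ and $c\in L^\infty H^1\cap L^2H^2$. In Theorem 1 we obtain these properties when $m>4/3$ or (F2) holds, by (2.5) below.

Theorem 1 rests on a weighted estimate for $\nabla c$ (Proposition 5), which yields a contraction between successive level sets of $n$. Theorem 2 rests on a contraction for the mass above a level (Proposition 6). Neither uses a cancellation between taxis and consumption.

## 2. Approximation and compactness

We write $\|\cdot\|_p$ and $\|\cdot\|_{p,Q}$ for the norms of $L^p(\Omega)$ and $L^p(Q)$, and $\iint$ for integration over $Q$.

The Neumann heat semigroup $P_s=e^{s\Delta}$ is self-adjoint, positive and contractive on every $L^p$. It satisfies

$$
\begin{gathered}
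\|\nabla P_s\psi\|_2\le\|\nabla\psi\|_2,\qquad \|\psi-P_s\psi\|_2\le s^{1/2}\|\nabla\psi\|_2,\qquad \|P_1\psi\|_\infty\le C\|\psi\|_1,\\
\|\nabla P_s\psi\|_p\le Cs^{-1/2}\|\psi\|_p\qquad(p=2,\infty;\ s>0).
\end{gathered}\tag{2.1}
$$

For $0<s\le1$ and $1<p\le q\le\infty$,

$$
s^{-1/2}\|P_s\|_{L^p\to L^q}+\|\nabla P_s\|_{L^p\to L^q}+\|P_s\nabla\cdot\|_{L^p\to L^q}\le Cs^{-\frac12-\frac d2(\frac1p-\frac1q)}.\tag{2.2}
$$

These standard facts follow from the spectral theorem and the Gaussian bounds for the kernel and its gradient.

For $\varepsilon=1,\frac12,\frac13,\dots$ we regularize (1.1) as follows.

* Replace $n^m$ by $(n+\varepsilon)^m$.
* Replace $S$ by smooth $S_\varepsilon$ vanishing near $\partial\Omega$ and for large $n$, with $|S_\varepsilon|\le2S_0(1+n)^{-\alpha}$ and $S_\varepsilon\to S$ locally uniformly in $\Omega\times[0,\infty)\times[0,c_*]$.
* Replace $f$ by $f_\varepsilon(s)=\rho(\varepsilon s)f_+(s)-f_-(s)$, where $0\le\rho\le1$ is a smooth compactly supported function equal to $1$ near $0$.
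* Replace the fluid equation by its Galerkin projection onto the first $1/\varepsilon$ Stokes eigenfunctions.
* Use the data $P_\varepsilon n_0$, $P_\varepsilon c_0$ and the projection of $u_0$.

This problem has a global solution with $n,c\in C^{2,1}(\overline Q)$, and with $u$ smooth in $x$ and $C^1$ in $t$. Indeed, local existence follows from the usual fixed point argument. Comparison with constants gives $0\le n\le C_\varepsilon$ and $0\le c\le c_*$, and the energy identity bounds the finite-dimensional velocity. Both scalar equations are then uniformly parabolic with homogeneous Neumann conditions, and the $L^p$, Hölder and Schauder estimates of [13] allow continuation.

From now on $(n,c,u)$ is this approximate solution, and **all constants are independent of $\varepsilon$**. Put
$$b=S_\varepsilon\nabla c,\qquad \mathcal F=\nabla(n+\varepsilon)^m-nb,\qquad \mathcal D=\partial_t+u\cdot\nabla.$$
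Integrating the first equation and testing the second with $c$ gives

$$
\sup_{t<T}\|n\|_1\le M=M(T),\qquad \int_0^\infty\|\nabla c\|_2^2\,dt\le\tfrac12\|c_0\|_2^2.\tag{2.3}
$$

For smooth $\Theta$, the chain rule gives

$$
\mathcal D\Theta(n)=\nabla\cdot(\Theta'(n)\mathcal F)-\Theta''(n)\nabla n\cdot\mathcal F+\Theta'(n)f_\varepsilon(n).\tag{2.4}
$$

We use the Gagliardo–Nirenberg inequality $\|\nabla w\|_{2p}^2\le C\|w\|_\infty\|w\|_{W^{2,p}}$. Applied with $p=2$ to $c$ minus its mean, together with elliptic regularity, it gives the first of the estimates

$$
\|\nabla c\|_4^2\le C\|\Delta c\|_2,\qquad
\frac d{dt}\|\nabla c\|_2^2+\|\Delta c\|_2^2\le C\big(\|n\|_2^2+\|\nabla u\|_2^2\big).\tag{2.5}
$$

The second follows by testing with $-\Delta c$, since an integration by parts gives $|\int(u\cdot\nabla c)\Delta c|\le\|\nabla u\|_2\|\nabla c\|_4^2$. The constants in (2.5) do not depend on $T$.

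For fixed $T<\infty$ define
$$X=3+\iint n^{4/3}.$$
We claim that

$$
\sup_{t<T}\|u\|_2^2+\|\nabla u\|_{2,Q}^2+\|c\|_{W^{2,1}_{5/4}(Q)}+\|\nabla c\|_{5/2,Q}^2\le CX.\tag{2.6}
$$

The velocity bounds follow from the energy identity, the embedding $V\subset L^6$, and $\|n\|_{6/5}^2\le M^{2/3}\|n\|_{4/3}^{4/3}$. By interpolation $\|u\|_{10/3,Q}\le CX^{1/2}$. Hence $\|u\cdot\nabla c+nk(c)\|_{5/4,Q}\le CX$ by (2.3). Maximal regularity for the Neumann heat equation [13] bounds the third term in (2.6). The Gagliardo–Nirenberg inequality with $p=5/4$ then bounds the fourth.

**Lemma 3.** *Suppose that for every $T<\infty$:*

*(i) $n$ is bounded in $L^q(Q)$ for some $q>\max\{4/3,m\}$;*

*(ii) the families $\nabla(n+\varepsilon)^m$, $nb$ and $f_\varepsilon(n)$ are uniformly integrable on $Q$.*

*Then a subsequence converges almost everywhere to a global weak solution.*

*Proof.* By (i), the bounds (2.6) are uniform. Also $u_t$ is bounded in $L^{4/3}(0,T;V^*)$. By the Aubin–Lions–Simon lemma [14], along a subsequence $u$ converges in $L^2(Q)$, and $u,c,\nabla c$ converge a.e.

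Testing the first equation with $(\min\{n,R\}+\varepsilon)^m$ and using (2.3) gives
$$\iint_{\{n\le R\}}|\nabla(n+\varepsilon)^m|^2\le C_R.\tag{2.7}$$
This estimate uses neither (i) nor (ii).

Take $\Theta_j\in C_c^\infty(0,\infty)$ with $0\le\Theta_j(s)\le s$ and $\Theta_j(s)=s$ on $[1/j,j]$. By (2.4) and (2.7), $\Theta_j(n)$ is bounded in $L^2(0,T;H^1)$, and its time derivative is bounded in $L^1(0,T;(H^2)^*)$. Thus it is precompact in $L^2(Q)$. By (i), $\|n-\Theta_j(n)\|_{1,Q}\to0$ as $j\to\infty$, uniformly in $\varepsilon$. So $n$ is precompact in $L^1(Q)$, and we may assume that it converges a.e.

Interpolating (i) with the mass bound shows that $n$ is bounded in $L^s(0,T;L^p)$, where
$$s=\tfrac{3q}2>2,\qquad \tfrac1p=\tfrac13+\tfrac2{3q}<\tfrac56.$$
As $u$ is bounded in $L^2(0,T;L^6)$, the product $nu$ is bounded in $L^r(Q)$ for some $r>1$.

By Vitali's theorem, $(n+\varepsilon)^m$, $nu$, $nb$ and $f_\varepsilon(n)$ converge in $L^1(Q)$ to the expected limits, and $n$ and $nk(c)$ converge in $L^{4/3}(Q)$. By the Dunford–Pettis theorem, $\nabla(n+\varepsilon)^m$ converges weakly in $L^1(Q)$, necessarily to the gradient of the limit of $(n+\varepsilon)^m$. We can therefore pass to the limit in the three integrated identities. A diagonal argument in $T$ finishes the proof. ∎

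## 3. A weighted estimate for the oxygen gradient

We need a commutator bound of DiPerna–Lions type. The semigroup proof follows an idea of Ambrosio and Trevisan [15].

**Lemma 4.** *Let $u$ be smooth, solenoidal and zero on $\partial\Omega$. For $\psi\in C^2(\overline\Omega)$ and $s>0$,*
$$\|u\cdot\nabla P_s\psi-P_s(u\cdot\nabla\psi)\|_2\le C\|\nabla u\|_2\|\psi\|_\infty.$$

*Proof.* For $\theta\in C_c^\infty(\Omega)$ put $z=P_{s-\sigma}\theta$, $w=P_\sigma\psi$ and $B(\sigma)=\int z\,u\cdot\nabla w$. The pairing of the commutator with $\theta$ is $B(s)-B(0)$. For $0<\sigma<s$, integration by parts gives
$$B'=-\int\big(\Delta z\;u\cdot\nabla w+\Delta w\;u\cdot\nabla z\big)=\sum_{i,j}\int(\partial_iu_j+\partial_ju_i)\,\partial_iz\,\partial_jw.$$
Here we used $u|_{\partial\Omega}=0$ and $\int u\cdot\nabla(\nabla z\cdot\nabla w)=0$. By (2.1),
$$|B'(\sigma)|\le C\big(\sigma(s-\sigma)\big)^{-1/2}\|\nabla u\|_2\|\theta\|_2\|\psi\|_\infty.$$
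The integral of $(\sigma(s-\sigma))^{-1/2}$ over $(0,s)$ is finite and independent of $s$. ∎

**Proposition 5.** *Let $\psi\in C^{2,1}(\overline Q)$ satisfy $0\le\psi\le1$ and $\mathcal D\psi=\nabla\cdot g+h$, where $g,\nabla g,h$ are continuous on $\overline Q$ and $g\cdot\nu=0$ on $\partial\Omega$. Put*
$$A=\sup_t\|\psi\|_1+\|\nabla\psi\|_{2,Q}^2+\|\nabla\psi\|_{2,Q}\|g\|_{2,Q}+\|h\|_{1,Q}+\|\nabla u\|_{2,Q}\|\psi\|_{2,Q}.$$
*Then, for every integer $J\ge1$,*
$$\iint\psi^2|\nabla c|^2\le CJ^2A+C\|\nabla c\|_{5/2,Q}^2\big(2^{-J}\|\nabla\psi\|_{2,Q}\big)^{2/5}.$$

Testing the oxygen equation directly with $c\psi^2$ would pair $g$ with $\nabla c$. The proposition pairs it with $\nabla\psi$, which is much smaller in our application.

*Proof.* For $\theta\in C([0,T];H^1)\cap C^1([0,T];L^2)$, testing the oxygen equation with $c\theta^2$ and discarding the consumption term gives
$$\frac12\frac d{dt}\int c^2\theta^2+\int\theta^2|\nabla c|^2\le\int c^2\theta\,\mathcal D\theta-2\int c\,\theta\,\nabla\theta\cdot\nabla c.$$
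Therefore
$$\iint\theta^2|\nabla c|^2\le C\Big(\|\theta(0)\|_2^2+\|\nabla\theta\|_{2,Q}^2+\iint|\theta\,\mathcal D\theta|\Big).\tag{3.1}$$

Put $L_j=P_{4^{-j}}-P_{4^{1-j}}$ and decompose
$$\psi=P_1\psi+\sum_{j=1}^J\psi_j+r,\qquad \psi_j=L_j\psi,\qquad r=\psi-P_{4^{-J}}\psi.$$
At each time $|\psi_j|\le1$ and $|r|\le1$. By (2.1),
$$\|\psi_j\|_2\le C\min\{\|\psi\|_2,\ 2^{-j}\|\nabla\psi\|_2\},\qquad\|\nabla\psi_j\|_2\le2\|\nabla\psi\|_2.$$

We have $\mathcal D\psi_j=L_j\nabla\cdot g+L_jh+R_j$, where $R_j=u\cdot\nabla L_j\psi-L_j(u\cdot\nabla\psi)$. Duality in (2.1), contractivity and Lemma 4 give, respectively,
$$\|L_j\nabla\cdot g\|_2\le C2^j\|g\|_2,\qquad\|L_jh\|_1\le2\|h\|_1,\qquad\|R_j\|_2\le C\|\nabla u\|_2.$$
Consequently
$$\int|\psi_j\mathcal D\psi_j|\le C\big(\|\nabla\psi\|_2\|g\|_2+\|h\|_1+\|\psi\|_2\|\nabla u\|_2\big).$$
Also $\|\psi_j(0)\|_2^2\le C\|\psi(0)\|_1$. So (3.1) yields $\iint\psi_j^2|\nabla c|^2\le CA$, uniformly in $j$.

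Next, $(P_1\psi)^2\le P_1\psi\le C\|\psi\|_1$, so $\iint(P_1\psi)^2|\nabla c|^2\le CA$ by (2.3). Finally, Hölder's inequality, $r^{10}\le r^2$ and (2.1) give
$$\iint r^2|\nabla c|^2\le\|\nabla c\|_{5/2,Q}^2\Big(\iint r^2\Big)^{1/5}\le\|\nabla c\|_{5/2,Q}^2\big(2^{-J}\|\nabla\psi\|_{2,Q}\big)^{2/5}.$$
The claim follows from $\psi^2\le3(P_1\psi)^2+3J\sum_j\psi_j^2+3r^2$. ∎

## 4. Proof of Theorem 1

Fix $T<\infty$. For real $N\ge1$ define
$$\Lambda_N=\{N<n\le2N\}\subset Q,\qquad a_N=|\{n>N\}\cap Q|,$$
$$E_N=\iint_{\{n>N\}}|\nabla c|^2,\qquad z_N=N^{-2\kappa}E_N+N^{-m}.$$
By (2.3), $E_N$ and $z_N$ are bounded. We repeatedly use $m-1\le\kappa$.

### Step 1. Energy on one layer

Test the first equation with $\min\{1,(n/N-1)_+\}$. On $\Lambda_N$ the diffusivity is comparable to $N^{m-1}$, and $n|b|\le CN^{m-\kappa}|\nabla c|$. Young's inequality gives

$$
N^{m-2}\iint_{\Lambda_N}|\nabla n|^2+\iint_{\{n>2N\}}f_-(n)\le C\Big(N^{m-2\kappa}E_N+\int(n_0-N)_++\iint_{\{n>N\}}n\Big).\tag{4.1}
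$$

For the initial term we used Jensen's inequality for $P_\varepsilon$. The last two terms are bounded, so

$$
\|\nabla n\|_{L^2(\Lambda_N)}\le CNz_N^{1/2},\qquad
\|\nabla(n+\varepsilon)^m\|_{L^2(\Lambda_N)}+\|nb\|_{L^2(\Lambda_N)}\le CN^mz_N^{1/2}.\tag{4.2}
$$

Fix a smooth $\Psi$ with $0\le\Psi\le1$, $\Psi=0$ on $[0,1]$ and $\Psi=1$ on $[2,\infty)$. Let $\psi=\Psi(n/N)$. By (2.4), $\mathcal D\psi=\nabla\cdot g+h$ with
$$g=N^{-1}\Psi'(n/N)\mathcal F,\qquad h=-N^{-2}\Psi''(n/N)\nabla n\cdot\mathcal F+N^{-1}\Psi'(n/N)f_\varepsilon(n).$$
Integrating the first equation shows that $\iint|f_\varepsilon(n)|\le C$. Using this, (4.2) and $N^{-1}\le N^{m-1}z_N$, we obtain

$$
\|\nabla\psi\|_{2,Q}^2\le Cz_N,\qquad\|g\|_{2,Q}\le CN^{m-1}z_N^{1/2},\qquad\|h\|_{1,Q}+\sup_t\|\psi\|_1\le CN^{m-1}z_N.\tag{4.3}
$$

At each time, $\psi$ vanishes outside a set of measure at most $M/N$. Since $H^1\subset L^6$,
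$$\|\psi\|_2^2\le CN^{-2/3}\big(\|\nabla\psi\|_2^2+\|\psi\|_2^2\big).$$
Hence there is a constant $N_0\ge1$ such that

$$
a_{2N}\le\|\psi\|_{2,Q}^2\le CN^{-2/3}z_N\qquad(N\ge N_0).\tag{4.4}
$$

### Step 2. Contraction between levels

Let $N\ge N_0$. Apply Proposition 5 with $J=\lceil\frac52\log_2(NX)\rceil$, a logarithmic cutoff in the spirit of the Brezis–Gallouet inequality. By (2.6), the remainder term is at most $C/N$. With $\ell=\log(NX)$, estimates (2.6), (4.3) and (4.4) give

$$
E_{2N}\le C\ell^2\Big((1+N^{m-1})z_N+X^{1/2}N^{-1/3}z_N^{1/2}\Big).
$$

The two terms satisfy
$$(1+N^{m-1})z_N\le2N^{-\kappa}E_N+N^{-m}+N^{-1},$$
$$C\ell^2X^{1/2}N^{-1/3}z_N^{1/2}\le\tfrac18E_N+C'\ell^4X\big(N^{-2/3-2\kappa}+N^{-1/3-m/2}\big).$$
Set
$$\gamma_*=\min\{2\kappa,\ \tfrac m2-\tfrac13,\ \tfrac13\}>0.$$
Then $m\ge\frac23+\gamma_*$, and we have proved

$$
E_{2N}\le\big(\tfrac18+C\ell^2N^{-\kappa}\big)E_N+C\ell^4XN^{-2/3-\gamma_*}.\tag{4.5}
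$$

Fix any $\gamma\in(0,\gamma_*)$, and put $\lambda=\frac23+\gamma<1$ and $Y=X\log^4X$. Since $\ell\le(1+\log N)\log X$, the coefficient of $E_N$ in (4.5) is at most $\frac14$ for
$$N\ge N_1:=C_1(\log X)^{4/\kappa},$$
where $C_1\ge N_0$ is a sufficiently large constant. For these $N$,
$$(2N)^\lambda E_{2N}\le\tfrac12N^\lambda E_N+CY.$$
For $1\le N\le2N_1$ we have $N^\lambda E_N\le CN_1\le CY$. Induction over dyadic ranges, followed by (4.4), gives

$$
E_N\le CYN^{-2/3-\gamma},\qquad a_N\le CYN^{-4/3-\gamma}\qquad(N\ge1).\tag{4.6}
$$

### Step 3. Closing the estimate

The mass bound gives $|\{n>N\}\cap Q|\le MT/N$ for all $N>0$. Use this for $N\le R$ and (4.6) for $N>R$. For any $R\ge1$ we get
$$X=3+\frac43\int_0^\infty N^{1/3}\,|\{n>N\}\cap Q|\,dN\le C\big(R^{1/3}+YR^{-\gamma}\big).$$
Choosing $R=Y^{3/(1+3\gamma)}$ yields
$$X\le C\,(X\log^4X)^{1/(1+3\gamma)}.$$
Since $X$ is finite and $\gamma>0$, it follows that $X\le C$.

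Returning to (4.6) and (4.4), we conclude that for each $\gamma\in(0,\gamma_*)$ and all $N\ge1$,

$$
E_N\le CN^{-2/3-\gamma},\qquad z_N+N^{2/3}a_N\le C\big(N^{-2/3-\gamma-2\kappa}+N^{-m}\big).\tag{4.7}
$$

Write $q_1=\frac43+4\kappa$ and $q_2=m+\frac23$. Then

$$
\tfrac43+2\kappa+\gamma_*=\min\Big\{q_1,\ \frac{q_1+q_2}2,\ \tfrac53+2\kappa\Big\},\qquad\tfrac53+2\kappa>q_2.\tag{4.8}
$$

Thus (4.7) bounds $n$ in $L^q(Q)$ for every $q<\min\{q_1,q_2\}=q_*$. As $q_*>\max\{4/3,m\}$, condition (i) of Lemma 3 holds.

### Step 4. Uniform integrability

By (4.2) and (4.7),
$$\iint_{\Lambda_N}\big(|\nabla(n+\varepsilon)^m|+n|b|\big)\le CN^mz_N^{1/2}a_N^{1/2}\le C\big(N^{m-1-2\kappa-\gamma}+N^{-1/3}\big)\le CN^{-\gamma}.$$
Summing over dyadic layers, the integral over $\{n>R\}$ is at most $CR^{-\gamma}$. On $\{n\le R\}$ both fluxes are bounded in $L^2$, by (2.3) and (2.7). They are therefore uniformly integrable.

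It remains to treat $f_\varepsilon(n)$. Its positive part is uniformly integrable by Step 3, and so is its negative part under (F1). In the other two cases, (4.1) shows that it suffices to prove
$$N^{m-2\kappa}E_N\to0\quad\text{as }N\to\infty,\text{ uniformly in }\varepsilon.$$

Under (F2), integrating the first equation bounds $n$ in $L^2(Q)$. Then (2.5) bounds $\nabla c$ in $L^4(Q)$, so $E_N\le Ca_N^{1/2}\le C/N$. This suffices because $m-2\kappa<1$.

Condition (F3) says exactly that $q_1>q_2$. By (4.8) we can then choose $\gamma<\gamma_*$ with $\frac23+\gamma>m-2\kappa$, and (4.7) gives the claim.

Lemma 3 now proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $d=2$ and $m=1$. In this section the constants depend on $T\ge1$ only through the mass bound $M$. Under the hypotheses of part (b), $M$ is independent of $T$, so (b) will follow together with (a).

We call a nonnegative function of time *bounded in mean* if its integrals over subintervals of $(0,T)$ of length at most one are bounded by such a constant.

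### Step 1. The mass above a level

For $N\ge1$ put
$$\Phi_N(s)=s-N\log(1+s/N),\qquad W_N(t)=\int\Phi_N(n),$$
$$v_N=\log(1+n/N),\qquad\omega_N=\frac n{n+N}=\Phi_N'(n).$$
The function $\Phi_N$ is convex and increasing, with $0\le\Phi_N(s)\le s$ and $\Phi_N(s)\ge(1-\log2)s$ for $s\ge N$.

By (2.4) and Young's inequality,

$$
W_N'+\frac N2\|\nabla v_N\|_2^2\le CN\int\omega_N^2|\nabla c|^2+C.\tag{5.1}
$$

Moreover $-\partial_N\Phi_N(n)=-\log(1-\omega_N)-\omega_N\ge\omega_N^2/2$, and $\omega_N$ decreases in $N$. Hence

$$
N\|\omega_N\|_2^2\le4\,(W_{N/2}-W_N)\qquad(N\ge2).\tag{5.2}
$$

We use the planar inequality

$$
\|v\|_q\le C\sqrt q\,\|v\|_2^{2/q}\|v\|_{H^1}^{1-2/q}\qquad(2\le q<\infty),\tag{5.3}
$$

with $C$ independent of $q$. It follows from [16] by extension to $\mathbb R^2$. For $v\ge0$, summing $(e^v-1)^2\le\sum_{q\ge2}(2v)^q/q!$ gives Trudinger's inequality in the form
$$\int(e^v-1)^2\le C\|v\|_2^2\,e^{C\|v\|_{H^1}^2}.$$
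Now $n=N(e^{v_N}-1)$ and $W_N=N\int(e^{v_N}-1-v_N)$, so $\|v_N\|_2^2\le2W_N/N\le2M$. Therefore

$$
\|n\|_2^2\le CNW_N\,e^{C\|\nabla v_N\|_2^2}.\tag{5.4}
$$

By convexity, $W_N\le\int n\,\omega_N\le\|n\|_2\|\omega_N\|_2$. Combining this with (5.4) gives

$$
W_N\le CN\|\omega_N\|_2^2\,e^{C\|\nabla v_N\|_2^2}.\tag{5.5}
$$

### Step 2. The fluid energy and a short-time bound for the oxygen

We first bound the fluid energy, following the idea of [11, 12]. By (5.1) with $N=1$ and (2.3), $\|\nabla v_1\|_2^2$ is bounded in mean. At each time choose $q=2+\|\nabla v_1\|_2^2$. Then (5.3) and (5.4) give
$$\int n|u|\le\|n\|_1^{1-2/q}\|n\|_2^{2/q}\|u\|_q\le C\sqrt q\,\|\nabla u\|_2.$$
Thus $\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C(1+\|\nabla v_1\|_2^2)$. By Poincaré's inequality,

$$
\sup_t\|u\|_2\le C,\qquad\|\nabla u\|_2^2\text{ is bounded in mean}.\tag{5.6}
$$

For $t\ge t_0\ge0$, let $w(t)=c(t)-P_{t-t_0}c(t_0)$. Then $|w|\le c_*$, $w(t_0)=0$, and
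$$w_t-\Delta w=-\nabla\cdot(cu)-nk(c).$$
Testing with $w$ gives $\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C(\|u\|_2^2+\|n\|_1)\le C$. Hence

$$
\int_{t_0}^{t_1}\|\nabla w\|_2^2\,dt\le C(t_1-t_0)\qquad(t_0<t_1<T).\tag{5.7}
$$

### Step 3. Mass cannot concentrate

**Proposition 6.** *Let $\overline W_N=\sup_{0\le t<T}W_N(t)$. There is $\vartheta\in(0,1)$, independent of $N$ and $\varepsilon$, such that*
$$\overline W_N\le\vartheta\,\overline W_{N/2}+\int\Phi_N(n_0)\qquad(N\ge2).$$

*Proof.* Put $U(t)=\overline W_{N/2}-W_N(t)$. By (5.2),
$$N\|\omega_N(t)\|_2^2\le4U(t).\tag{5.8}$$
Fix $t_1\in[0,T)$ and let $\delta=U(t_1)$. We claim that
$$W_N(t_1)\le W_N(0)+C_2\delta.\tag{5.9}$$
If $\delta=0$, then $n(t_1)=0$ by (5.8), and there is nothing to prove. Otherwise set $\sigma=\delta/N$.

*Case $t_1\le2\sigma$.* Use (5.7) with $t_0=0$, together with $\|\nabla P_tc(0)\|_2\le\|\nabla c_0\|_2$. This gives $\int_0^{t_1}\|\nabla c\|_2^2\le Ct_1$. By (5.1),
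$$W_N(t_1)\le W_N(0)+CNt_1\le W_N(0)+2C\delta.$$

*Case $t_1>2\sigma$.* Take $t_0=t_1-2\sigma$ in the definition of $w$, and let $I=[t_1-\sigma,t_1]$. On $I$, (2.1) gives $|\nabla c|^2\le2|\nabla w|^2+C/\sigma$. By $\omega_N\le1$ and (5.8),
$$N\int\omega_N^2|\nabla c|^2\le2N\|\nabla w\|_2^2+\frac C\sigma U.$$
Integrate (5.1) from $t\in I$ to $t_1$. Since $W_N(t_1)-W_N(t)=U(t)-\delta$ and $N\sigma=\delta$, estimate (5.7) yields
$$U(t)+\frac N2\int_t^{t_1}\|\nabla v_N\|_2^2\le C\delta+\frac C\sigma\int_t^{t_1}U.$$
The interval $I$ has length $\sigma$. Gronwall's inequality, applied backward in time, therefore gives
$$\sup_IU\le C\delta,\qquad\frac1\sigma\int_I\|\nabla v_N\|_2^2\le C.$$

Choose $t_*\in I$ with $\|\nabla v_N(t_*)\|_2^2\le C$. By (5.5) and (5.8), $W_N(t_*)\le CU(t_*)$. Thus
$$W_N(t_1)\le W_N(t_*)+U(t_*)\le C\delta.$$
This proves (5.9).

We finish as in Widman's hole-filling argument. Substituting $\delta=\overline W_{N/2}-W_N(t_1)$ in (5.9) gives
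$$(1+C_2)W_N(t_1)\le W_N(0)+C_2\overline W_{N/2}.$$
By Jensen's inequality $W_N(0)\le\int\Phi_N(n_0)$. Take the supremum over $t_1$ and set $\vartheta=C_2/(1+C_2)$. ∎

By dominated convergence, $\int\Phi_N(n_0)\to0$ as $N\to\infty$. Iterating Proposition 6 from $\overline W_1\le M$ shows that $\overline W_{2^j}\to0$, uniformly in $\varepsilon$. Therefore

$$
\lim_{R\to\infty}\ \sup_\varepsilon\ \sup_{t<T}\int_{\{n(t)>R\}}n=0.\tag{5.10}
$$

### Step 4. The entropy estimate and existence

Let $\mathcal I=\int|\nabla n|^2/(1+n)$. The planar embedding $W^{1,1}\subset L^2$ gives
$$\|(n-R)_+\|_2^2\le C\Big(\int_{\{n>R\}}|\nabla n|\Big)^2+CM^2\le C\,\mathcal I\int_{\{n>R\}}(1+n)+CM^2.$$
By (5.10), for every $\eta>0$,

$$
\|n\|_2^2\le\eta\,\mathcal I+C_\eta.\tag{5.11}
$$

This allows us to close the energy argument of [1] at $m=1$. Put $\mathcal E=\int[(1+n)\log(1+n)-n]$. Testing with $\log(1+n)$ gives
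$$\mathcal E'+\tfrac12\mathcal I+\int f_-(n)\log(1+n)\le C\|n\|_2\|\nabla c\|_4^2+C(1+\|n\|_2^2).$$
By (2.5), the first term on the right is at most $\frac12\|\Delta c\|_2^2+C\|n\|_2^2$. Add the differential inequality in (2.5), and use (5.11) with small $\eta$. For $y=\mathcal E+\|\nabla c\|_2^2$ we obtain

$$
y'+\tfrac14\mathcal I+\|n\|_2^2+\tfrac12\|\Delta c\|_2^2+\int f_-(n)\log(1+n)\le C(1+\|\nabla u\|_2^2).
$$

Here $y(0)\le C$ and $y\le C(\|n\|_2^2+\|\Delta c\|_2^2)$. By (5.6), $y$ is bounded, and

$$
\mathcal I+\|n\|_2^2+\|\Delta c\|_2^2+\|\nabla c\|_4^4+\int f_-(n)\log(1+n)\quad\text{is bounded in mean}.\tag{5.12}
$$

On each finite cylinder, $n$ is therefore bounded in $L^2$, and $\nabla n$ and $nb$ are bounded in $L^{4/3}$. The last term in (5.12) makes $f_-(n)$, and hence $f_\varepsilon(n)$, uniformly integrable. Lemma 3 gives a global weak solution in the stated class.

### Step 5. Boundedness

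For $p\ge2$ let $z=(1+n)^{p/2}$. Testing with $p(1+n)^{p-1}$ gives
$$\frac d{dt}\|z\|_2^2+2\|\nabla z\|_2^2\le C_p\|\nabla z\|_2\|z\|_4\|\nabla c\|_4+C_p\|z\|_2^2.$$
By $\|z\|_4^2\le C\|z\|_2\|z\|_{H^1}$ and Young's inequality,
$$\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le C_p(1+\|\nabla c\|_4^4)\|z\|_2^2.$$

Suppose $\|z\|_2^2$ is bounded in mean away from $t=0$. By the uniform Gronwall lemma and (5.12), $\|z\|_2$ is then bounded away from $t=0$, and $\|\nabla z\|_2^2$ and $\|z\|_4^4$ are bounded in mean there. We may thus replace $p$ by $2p$. Starting from $p=2$, we bound $n$ in $L^\infty(\tau,T;L^p)$ for all $p<\infty$ and $\tau>0$.

Testing the Galerkin equation with the Stokes operator applied to $u$ gives the usual planar estimate
$$\frac d{dt}\|\nabla u\|_2^2\le C\|u\|_2^2\|\nabla u\|_2^4+C\|n\|_2^2.$$
With (5.6), the uniform Gronwall lemma bounds $u$ in $L^\infty(\tau,T;V)$.

It follows that $u\cdot\nabla c+nk(c)$ is bounded in $L^\infty(\tau,T;L^{3/2})$. Apply Duhamel's formula on intervals of fixed short length. In (2.2), $\nabla P_s:L^{3/2}\to L^4$ has the integrable bound $Cs^{-11/12}$. Hence $\nabla c$ is bounded in $L^\infty(\tau,T;L^4)$ for every $\tau>0$.

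Now $n(u+b)$ and $f_+(n)$ are bounded in $L^\infty(\tau,T;L^3)$. Use Duhamel's formula for
$$n_t-\Delta n=-\nabla\cdot\big(n(u+b)\big)+f_\varepsilon(n)$$
and discard $-f_-(n)$. Since $P_s\nabla\cdot:L^3\to L^\infty$ has norm at most $Cs^{-5/6}$, this bounds $n$ from above. All these bounds pass to the limit, proving (a) and (b).

For the data in (c), the ordinary Gronwall lemma gives the same bounds down to $t=0$. The Duhamel integrals for $n$ and $c$ are then $O(t^{1/6})$ in $L^\infty$ as $t\to0$, uniformly in $\varepsilon$. This proves (c).

### Step 6. Classical regularity

We apply linear theory to the limit solution, using time cutoffs on compact subintervals of $(0,\infty)$. The Hölder exponent $\beta>0$ may decrease from line to line.

By (1.2), the convection and forcing terms in the equations for $c$ and $u$ lie in $L^\infty_tL^{3/2}_x$. Maximal $L^s_tL^p_x$ regularity for the heat and Stokes equations [17] gives $c,u\in L^s_tW^{2,3/2}_x\subset L^s_tW^{1,6}_x$ for all $s<\infty$. A second application gives $L^s_tW^{2,4}_x\subset L^s_tW^{1,\infty}_x$, and a third gives $W^{2,1}_p$ for all $p<\infty$. In particular $c,u,\nabla c,\nabla u$ are Hölder continuous.

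With $G=n(u+S\nabla c)$, the density is a bounded finite-energy solution of
$$n_t=\nabla\cdot(\nabla n-G)+f(n),\qquad(\nabla n-G)\cdot\nu=0.$$
As $G$ and $f(n)$ are bounded, $n$ is Hölder continuous [13]. Schauder theory [13, 17] gives $c,u\in C^{2+\beta,1+\beta/2}$, with an associated pressure.

Now $G$ is Hölder continuous, so the conormal gradient estimate [18] gives $n\in C^{1+\beta,(1+\beta)/2}$. Then $G$ belongs to the same class, and the Schauder estimate for the Neumann problem gives $n\in C^{2+\beta,1+\beta/2}$. This proves (d) and completes the proof of Theorem 2. ∎

## References

1. D. Vorotnikov, *Weak solutions for a bioconvection model related to Bacillus subtilis*, Commun. Math. Sci. 12 (2014).
2. M. Winkler, *Global weak solutions in a three-dimensional chemotaxis-Navier-Stokes system*, Ann. Inst. H. Poincaré C 33 (2016); arXiv:1410.5929.
3. Q. Zhang, Y. Li, *Global weak solutions for the three-dimensional chemotaxis-Navier-Stokes system with nonlinear diffusion*, arXiv:1501.05171; M. Mizukami, *How strongly does diffusion or logistic-type degradation affect existence of global weak solutions in a chemotaxis-Navier–Stokes system?*, arXiv:1810.01098.
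4. Y.-S. Chung, K. Kang, *Existence of global solutions for a Keller-Segel-fluid equations with nonlinear diffusion*, arXiv:1504.02274.
5. J. Zheng, Y. Li, X. Zou, D. Zhang, W. Yan, *Global existence to a 3D chemotaxis-Navier-Stokes system with nonlinear diffusion and rotation*, arXiv:1706.02022.
6. F. Shi, W. Wang, G. Yang, *Global regularity for the chemotaxis-Stokes system with signal consumption in $\mathbb R^3$*, arXiv:2609.35204; *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707.
7. M. Winkler, *Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops*, Comm. Partial Differential Equations 37 (2012).
8. S. Ishida, *Global existence and boundedness for chemotaxis-Navier-Stokes systems with position-dependent sensitivity in 2D bounded domains*, Discrete Contin. Dyn. Syst. 35 (2015).
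9. T. Li, A. Suen, M. Winkler, C. Xue, *Global small-data solutions of a two-dimensional chemotaxis system with rotational flux terms*, Math. Models Methods Appl. Sci. 25 (2015); X. Cao, J. Lankeit, *Global classical small-data solutions for a three-dimensional chemotaxis Navier-Stokes system involving matrix-valued sensitivities*, arXiv:1601.03897.
10. J. Ahn, K. Kang, J. Lee, *Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions*, arXiv:2206.01144.
11. M. Winkler, *Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities*, SIAM J. Math. Anal. 47 (2015); *Can rotational fluxes impede the tendency toward spatial homogeneity in nutrient taxis(-Stokes) systems?*, Int. Math. Res. Not. (2021).
12. F. Heihoff, *Global mass-preserving solutions for a two-dimensional chemotaxis system with rotational flux components coupled with a full Navier-Stokes equation*, Discrete Contin. Dyn. Syst. B 25 (2020); *Two new functional inequalities and their application to the eventual smoothness of solutions to a chemotaxis-Navier-Stokes system with rotational flux*, SIAM J. Math. Anal. 55 (2023).
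13. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968; G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
14. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
15. L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014).
16. T. Ogawa, *A proof of Trudinger's inequality and its application to nonlinear Schrödinger equations*, Nonlinear Anal. 14 (1990).
17. Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier-Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991); V. A. Solonnikov, *Estimates for solutions of nonstationary Navier-Stokes equations*, J. Soviet Math. 8 (1977).
18. G. M. Lieberman, *Hölder continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions*, Ann. Mat. Pura Appl. 148 (1987).
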